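\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{Large data global solutions to the three-dimensional quantum Navier--Stokes equations with energy-supercritical pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quantum Navier--Stokes equations in $\R^3$ with $\mu(\rho)=\rho$, $\lambda(\rho)=0$, $\kappa(\rho)=1/\rho$ and vacuum at infinity. For the pressure $\rho^\gamma$ the energy is critical at $\gamma=3$, and earlier regularity results for large data stop at this exponent. We go beyond it. Without any symmetry, a datum of arbitrary size generates a global strong solution for all $\gamma<\gamma_0$, where $\gamma_0>3$ is determined by an explicit scale-invariant inequality for the datum. For supercritical pressures with $\int^\infty\rho^{-1/2}P(\rho)^{-1/6}d\rho=\infty$, such as $\rho^3\log^6(2+\rho)$, there is no size condition at all. For spherically symmetric data of arbitrary size, with the origin included, we prove global regularity for $\gamma\le7+4\sqrt2\approx12.66$. Nonsymmetric perturbations of compactly supported symmetric data are covered in the same range. The new estimates require only finite mass and bounds for the initial density and effective velocity, so the data may be discontinuous and contain vacuum. They come from an energy functional with a singular weight and from a maximum principle for a viscous correction of the incoming Riemann invariant.
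\end{abstract}

\tableofcontents

\section{Introduction}

A viscous compressible fluid with capillarity is described by the Navier--Stokes--Korteweg system
\[
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla P(\rho)
=\Div\bigl(2\mu(\rho)\mathcal D(u)+\lambda(\rho)(\Div u)\mathbb I\bigr)+\Div\mathbb K .
\end{cases}
\]
Here $\rho$ is the density, $u$ the velocity, $P$ the pressure, $\mathcal D(u)$ the deformation tensor, and $\mathbb K$ the Korteweg tensor with capillarity coefficient $\kappa(\rho)$; see Dunn--Serrin \cite{DS}. The choice $\mu=\rho$, $\lambda=0$, $\kappa=1/\rho$ gives the quantum Navier--Stokes equations
\begin{equation}\label{QNS}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla P(\rho)
=\Div(2\rho\mathcal D(u))+\Div(\rho\nabla^2\log\rho).
\end{cases}
\end{equation}
We study them in $\R^3$, with initial data $(\rho_0,u_0)$ of finite mass.

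For $P=\rho^\gamma$, J\"ungel \cite{J} obtained large smooth solutions in one dimension by means of the effective velocity. Haspot \cite{Haspot} brought De Giorgi's method to the multidimensional isothermal problem. Huang--Meng--Zhang \cite{HMZ} proved global existence of large strong solutions on the torus, for all $\gamma\ge1$ in two dimensions and for $1\le\gamma<7/3$ in three. The three-dimensional range then grew in several steps. Huang--Gu--Lei \cite{HGL} reached $\gamma<8/3$ in the whole space with positive far-field density, Huang--Meng \cite{HM} reached $\gamma<11/4$ on the torus, and Li--L\"u--Zhou \cite{LLZ} reached $\gamma<3$ in bounded domains.

Far-field vacuum was treated by Gu--Huang--Lei \cite{GHL}, whose work is our starting point. They bound the effective velocity by a maximum principle in terms of $\int\|\rho\|_{L^\infty}^{\gamma-1}dt$, and they obtain global strong solutions in $\R^3$ for $1\le\gamma<8/3$. Huang--Zhou \cite{HZ} combined this principle with an $L^2_tL^\infty_x$ bound for the density and covered $1\le\gamma\le3$ for the system with Poisson coupling. Their argument does not rely on the presence of the electric field, so we regard the range $\gamma\le3$ as known for \eqref{QNS} too.

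For spherically symmetric flows without capillarity, large regular solutions were constructed by Chen--Zhang--Zhu \cite{CZZ} and Gu--Huang \cite{GH}; the three-dimensional range in \cite{GH} is again $\gamma<3$. We also mention Chen--Jiang \cite{CJ} for symmetric Korteweg flows with power-law coefficients.

The exponent $3$ is explained by scaling. Set
\[
h=\log\rho,\qquad g=\nabla h,\qquad v=u+g,\qquad m=\rho v,\qquad
\Pi(\rho)=\int_0^\rho\frac{P(z)}{z^2}\,dz .
\]
For positive density, \eqref{QNS} is equivalent to (see \cite{J,GHL})
\begin{equation}\label{cons}
U_t-\Delta U+\Div\mathbb F(U)=0,\qquad U=(\rho,m),\qquad
\mathbb F(U)=\Bigl(m,\ \frac{m\otimes m}{\rho}+P(\rho)\mathbb I\Bigr).
\end{equation}
When $P=\rho^\gamma$, this system is invariant under
$(\rho,v)\mapsto(\lambda^{2/(\gamma-1)}\rho,\lambda v)(\lambda^2t,\lambda x)$, which multiplies the energy by $\lambda^{(3-\gamma)/(\gamma-1)}$. The energy is therefore supercritical for $\gamma>3$. We ask whether large solutions can still be shown to remain regular in that regime.

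The data enter through two numbers $E_0$ and $\rho_*$, defined by
\begin{equation}\label{E0}
E_0=\int\rho_0\Bigl(\frac12|v_0|^2+\Pi(\rho_0)\Bigr)dx,\qquad
\Pi(\rho_*)=\frac12\|v_0\|_{L^\infty}^2+\Pi(\|\rho_0\|_{L^\infty}).
\end{equation}
Our first theorem uses the same class of data as \cite[Theorem 1.1]{GHL} and has the same conclusion.

\begin{theorem}\label{thm1}
Let $P=\rho^\gamma$ with $\gamma>1$, and let
\begin{equation}\label{data}
0<\rho_0\in L^1\cap H^3,\quad u_0\in H^2,\quad g_0\in L^\infty,\quad
\nabla g_0\in H^1,\quad \rho_0^{\gamma-1}g_0\in L^2 .
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(a)] $(\gamma-3)\,\gamma^2E_0^{1/3}\rho_*^{(\gamma-3)/6}<3/4$;
\item[(b)] $\gamma\le7+4\sqrt2$, and the data are spherically symmetric.
\end{itemize}
Then \eqref{QNS} has a unique global strong solution in the class of \cite[Theorem 1.1]{GHL}. In particular, for every $T<\infty$,
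\begin{equation}\label{class}
\begin{gathered}
C_T^{-1}\rho_0\le\rho\le C_T\rho_0,\qquad |v|+|g|\le C_T\qquad\text{on }[0,T]\times\R^3,\\
\rho\in C([0,T];H^3)\cap L^2(0,T;H^4),\qquad u\in C([0,T];H^2)\cap L^2(0,T;H^3).
\end{gathered}
\end{equation}
\end{theorem}

We deduce this from two theorems for much rougher data. Call $U_0=(\rho_0,\rho_0v_0)$ \emph{admissible} if
\[
0\le\rho_0\in L^1\cap L^\infty,\qquad \rho_0\not\equiv0,\qquad v_0\in L^\infty .
\]
Let $K_t$ be the heat kernel and put $\mathbb F(0)=0$. A \emph{bounded solution} on $[0,T]$ is a function $U\in L^\infty(0,T;L^1)$ that takes values in some set
$\mathcal K_{R,V}=\{0\le\rho\le R,\ |m|\le V\rho\}$ and satisfies
\begin{equation}\label{duhamel}
U(t)=K_t*U_0-\int_0^t\Div\bigl(K_{t-\tau}*\mathbb F(U(\tau))\bigr)\,d\tau .
\end{equation}
It is \emph{global} if this holds for every $T$. We allow any positive pressure $P\in C^\infty(0,\infty)$ such that, for some $\Gamma\ge2$,
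\begin{equation}\label{P}
\tfrac53P\le\rho P'\le\Gamma P,\qquad \rho|P''|\le\Gamma P' .
\end{equation}

\begin{theorem}[General data]\label{thm2}
Assume \eqref{P}. Let $U_0$ be admissible and suppose that
\begin{equation}\label{osgood}
\int_{\rho_*}^\infty\frac{dz}{z^{1/2}P(z)^{1/6}}>8\Gamma^2E_0^{1/3}.
\end{equation}
Then \eqref{cons} has a unique global bounded solution. For $t>0$ it is smooth, $\rho>0$, and $(\rho,v-g)$ solves \eqref{QNS}. Moreover, on $(0,\infty)\times\R^3$,
\begin{equation}\label{unif}
\frac12|v|^2+\Pi(\rho)\le\Pi(\bar\rho),\qquad\text{where}\quad
\int_{\rho_*}^{\bar\rho}\frac{dz}{z^{1/2}P(z)^{1/6}}=8\Gamma^2E_0^{1/3}.
\end{equation}
\end{theorem}

\begin{theorem}[Symmetric and nearly symmetric data]\label{thm3}
Let $P=\rho^\gamma$ with $3\le\gamma\le7+4\sqrt2$, and let $U_0$ be admissible and spherically symmetric.
\begin{itemize}
\item[(i)] System \eqref{cons} has a unique global bounded solution with datum $U_0$. For $t>0$ it is smooth and $\rho>0$.
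\item[(ii)] Suppose that $U_0$ has compact support, and let $M>0$. There is $\varepsilon_0>0$ such that the conclusion of (i) holds for every admissible $\widetilde U_0$, symmetric or not, with
\[
\|\tilde\rho_0\|_{L^\infty}+\|\tilde v_0\|_{L^\infty}+\int(1+|x|^2)\tilde\rho_0\,dx\le M,
\qquad \|\widetilde U_0-U_0\|_{L^1}<\varepsilon_0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Condition (a) always holds for $\gamma\le3$. For fixed data of any size, $E_0$ and $\rho_*$ are bounded as $\gamma$ ranges over $[3,4]$, so (a) also holds on an interval $3<\gamma<\gamma_0$. If the integral in \eqref{osgood} diverges, Theorem \ref{thm2} applies to all admissible data. This is the case for the supercritical law $P=\rho^3\log^6(2+\rho)$.
\end{remark}

\begin{remark}
For $5/3\le\gamma\le3$, Theorem \ref{thm2} adds two things to \cite{GHL,HZ}. The initial density may be discontinuous or compactly supported, and the bounds for $\rho$ and $v$ do not depend on time. At $\gamma=3$, for instance, $\rho\le\rho_*\exp(72E_0^{1/3})$.
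\end{remark}

\begin{remark}
For a fixed $\gamma>3$, condition (a) does restrict the data. We do not settle global regularity for fixed $\gamma>3$ and arbitrary nonsymmetric data, and we do not claim that $7+4\sqrt2$ is optimal.
\end{remark}

Section \ref{sec2} collects the tools and outlines the method. The two a priori estimates are proved in Sections \ref{sec3} and \ref{sec4}, and the theorems in Section \ref{sec5}. The Appendix contains the local theory for general pressure.

\section{Preliminaries and Main Strategies}\label{sec2}

\subsection{Local well-posedness}

The first lemma is needed only for Theorem \ref{thm1}.

\begin{lemma}[Gu--Huang--Lei]\label{lemGHL}
Let $P=\rho^\gamma$, $\gamma>1$, and assume \eqref{data}. Then \eqref{QNS} has a unique maximal strong solution on an interval $[0,T_*)$. For each $T<T_*$ it belongs to the class of \cite[Theorem 1.1]{GHL}, and \eqref{class} holds. If $T_*<\infty$, then $\rho+|v|$ is unbounded on $[0,T_*)\times\R^3$. If $\gamma<8/3$, then $T_*=\infty$.
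\end{lemma}

This is \cite[Theorem 1.1, Lemma 2.1 and Sections 3, 6--8]{GHL}. The restriction $\gamma<8/3$ is used there only to bound the density from above.

From now on we assume \eqref{P}. It implies $(z/\rho)^\Gamma\le P(z)/P(\rho)\le(z/\rho)^{5/3}$ for $z\le\rho$. Hence $\vartheta:=P/\rho=\rho\Pi'$ satisfies
\begin{equation}\label{theta}
\tfrac23\Pi\le\vartheta\le(\Gamma-1)\Pi .
\end{equation}
In particular, $\Pi$ is an increasing bijection of $(0,\infty)$, and $P'$ and $\rho P''$ are bounded on bounded sets.

The next lemma is Aronson's two-sided Gaussian estimate for equations in divergence form with bounded lower-order coefficients \cite{A}.

\begin{lemma}\label{lemA}
Let $|v|\le V$, and let $\rho\ge0$ be a bounded classical solution of $\rho_t-\Delta\rho+\Div(\rho v)=0$ on $(0,S]\times\R^3$, continuous up to $t=0$, where $S\le T$. There is $C=C(V,T)$ such that
\[
C^{-1}K_{t/C}*\rho(0)\le\rho(t)\le CK_{Ct}*\rho(0),\qquad 0<t\le S .
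\]
\end{lemma}

\begin{lemma}[Stability]\label{lemS}
Let $U,\widetilde U$ be bounded solutions on $[0,S]$, $S\le T$, with values in $\mathcal K_{R,V}$. Then
$\|U(t)-\widetilde U(t)\|_{L^1}\le C(P,R,V,T)\|U_0-\widetilde U_0\|_{L^1}$.
\end{lemma}

\begin{proof}
The set $\mathcal K_{R,V}$ is convex and $|D\mathbb F|\le C(1+|v|^2+P')$, so $\mathbb F$ is Lipschitz on it. Subtract the two formulas \eqref{duhamel}, use $\|\nabla K_t\|_{L^1}\le Ct^{-1/2}$, and apply the singular Gronwall inequality.
\end{proof}

An admissible datum is \emph{regular} if $\rho_0>0$ and $g_0,v_0$ are smooth and bounded together with all their derivatives. A \emph{regular solution} is a solution with a regular datum that is smooth for $t>0$ and for which $(h-h_0,v)$ is continuous in time with values in $BUC^1$. Here $BUC^1$ consists of the functions that are bounded and uniformly continuous together with their gradients. On a compact time interval, such a solution has $\rho\le C\rho_0$ and bounded $v,\nabla v,g$. These bounds serve only to justify calculations.

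\begin{lemma}\label{lemL}
Each regular datum has a unique maximal regular solution on an interval $[0,T_*)$. It is spherically symmetric if the datum is. If $T_*<\infty$, then $\rho+|v|$ is unbounded on $[0,T_*)\times\R^3$.
\end{lemma}

\begin{proof}
See Section \ref{app}.
\end{proof}

\subsection{A comparison principle}

We use the following variant of \cite[Lemma 2.8]{GHL}.

\begin{lemma}\label{lemC}
Let $Z$ be continuous on $[0,S]\times\R^3$, with $Z\le C(1+|x|)$ and $Z(0)\le0$. Suppose that on the set $\{Z>0\}$ the function $Z$ is smooth and $Z_t-\Delta Z+b\cdot\nabla Z\le0$, with $b$ bounded. Then $Z\le0$.
\end{lemma}

\begin{proof}
Let $\lambda=7+\|b\|_{L^\infty}$. If $Z$ is positive somewhere, then for small $\varepsilon>0$ the function $Z-\varepsilon e^{\lambda t}(1+|x|^2)$ attains a positive maximum at a point with $t>0$. Its image under $\partial_t-\Delta+b\cdot\nabla$ is nonnegative there. By the choice of $\lambda$ this image is negative on $\{Z>0\}$, a contradiction.
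\end{proof}

\subsection{Main strategies}

By Lemma \ref{lemL}, it suffices to bound $\rho$ and $v$. Following \cite{GHL}, we write the system as
\begin{equation}\label{calP}
\mathcal Pv=-P'(\rho)g,\qquad \mathcal Ph=-\Div v-|g|^2,\qquad
\mathcal P=\partial_t-\Delta+(v-2g)\cdot\nabla .
\end{equation}

\paragraph{General data.}
Weighted moments of the velocity are a standard tool for degenerate viscosities; see Mellet--Vasseur \cite{MV} and \cite{Haspot,HMZ,LLZ}. We instead put a weight on the full specific energy $Q=|v|^2/2+\Pi(\rho)$ and study $I=\int\rho Q\,w(Q)\,dx$. The pressure work cancels when $w$ is constant. In general it is bounded by the dissipation times $C\|\delta\sqrt\vartheta\|_{L^3}$, where $\delta=Qw'/w$. We let $w$ grow just slowly enough for this norm to be controlled by $I^{1/3}$. Under \eqref{osgood}, such a weight still becomes infinite at a finite value of $Q$. A bound for $I$ is then a pointwise bound for both $\rho$ and $v$. Supercritical results of a similar form were proved for other equations by Tao \cite{Tao} (a logarithmic gain) and by Coti Zelati--Vicol \cite{CV} (a gain in the exponent that depends on the data).

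\paragraph{Symmetric data.}
Let $c=\sqrt{P'}$, $\ell=2/(\gamma-1)$, $r=|x|$ and $v=\omega x/r$. For the Euler equations outside a ball with $1<\gamma\le3$, Huang--Li--Yuan \cite{HLY}, improving work of Tsuge, propagated the bound $\ell c-\omega\le Cr^{-\alpha}$ with $\alpha=2/(1+\sqrt\ell)^2$. This formula gives $\alpha\le1$, the rate compatible with parabolic scaling, exactly when $\gamma\le7+4\sqrt2$. Diffusion, however, produces a term without a sign in the equation for a weighted Riemann invariant. In \cite{HLY} it is cancelled by modifying the viscous approximation, which we cannot do. We modify the invariant instead, replacing $r(\ell c-\omega)$ by
\[
\Psi=2\log\rho-x\cdot v+2\ell\log J(c|x|),
\]
where $J$ is a function of modified Bessel type. The differential equation for $J$ makes $\Psi$ a subsolution in all of $\R^3$. This bounds the density where $\omega\le0$. Where $\omega>0$, the outgoing invariant $\ell c+\omega$ is a subsolution, and it bounds the density there.

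\section{An upper bound for the specific energy}\label{sec3}

Throughout this section, $(\rho,v)$ is a regular solution on $[0,S]$.

\subsection{Reformulation of the equations}

Set
\[
Q=\tfrac12|v|^2+\Pi(\rho)>0,\qquad D=\rho|\nabla v|^2+\rho P'|g|^2 .
\]
As a function of $h$, $\Pi$ has first derivative $\vartheta$ and second derivative $P'-\vartheta$. Thus \eqref{calP} gives
\[
\mathcal P\bigl(\tfrac12|v|^2\bigr)=-|\nabla v|^2-P'v\cdot g,\qquad
\mathcal P\Pi=-\vartheta\Div v-P'|g|^2,
\]
and so $\rho\mathcal PQ=-D-\Div(Pv)$. We have $|\nabla Q|\le|v||\nabla v|+\vartheta|g|$ and $P'\ge\vartheta$. Cauchy's inequality, \eqref{theta} and \eqref{P} therefore yield
\begin{equation}\label{grad}
\rho|\nabla Q|^2\le(|v|^2+\vartheta)D\le\Gamma QD,\qquad
|\nabla\sqrt P|^2\le\frac\Gamma4D .
\end{equation}

Let $\Phi$ be smooth on $(0,\infty)$, with $\Phi$, $\Phi'$ and $q\Phi''$ bounded on bounded sets. Since $\rho\mathcal Pf=(\rho f)_t+\Div(\rho uf-\rho\nabla f)$, we have, for $\Phi=\Phi(Q)$,
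\begin{gather*}
(\rho\Phi)_t+\Div\bigl(\rho u\Phi-\rho\Phi'\nabla Q+\Phi'Pv\bigr)+\mathcal A=\Phi''Pv\cdot\nabla Q,\\
\mathcal A:=\Phi'D+\rho\Phi''|\nabla Q|^2 .
\end{gather*}
By \eqref{grad}, the flux, $\mathcal A$ and the right-hand side are bounded by $C\rho_0\in L^1$. Integrating against a spatial cutoff and then removing it, we obtain
\begin{equation}\label{identity}
\frac d{dt}\int\rho\Phi(Q)\,dx+\int\mathcal A\,dx=\int\Phi''(Q)Pv\cdot\nabla Q\,dx .
\end{equation}
The choice $\Phi(q)=q$ shows that the energy $\int\rho Q\,dx$ is nonincreasing.

\subsection{Bounding the specific energy via a singular weight}

\begin{proposition}\label{propQ}
Suppose that $Q(0,\cdot)\le Q_*$ and $\int\rho_0Q(0)\,dx\le E_0$. Let $a$ be a smooth positive function on $(0,\infty)$ such that
\begin{equation}\label{a}
|qa'(q)|\le\tfrac13a(q)\quad(q>0),\qquad
a(Q)^3\Pi(\rho)^{3/2}\le\rho Q\quad\text{on }[0,S]\times\R^3 .
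\end{equation}
Then
\[
\int_{Q_*}^{Q(t,x)}\frac{a(q)}q\,dq\le L:=4\Gamma^2E_0^{1/3}\qquad\text{on }[0,S]\times\R^3 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The weight.}
Put
\[
s(q)=L-\int_{Q_*}^q\frac{a(\tau)}\tau\,d\tau .
\]
We must show that $s(Q)\ge0$. We use a regularization of the weight $s^{-3}$. For $\varepsilon>0$ let $\chi(s)=\varepsilon\log(1+e^{s/\varepsilon})$. Then
\[
\chi>\max\{s,0\},\qquad 0<\chi'<1,\qquad 0\le\chi\chi''\le(\chi')^2 ,
\]
where the last inequality is $\log(1+z)\le z$ for $z=e^{s/\varepsilon}$. Define
\[
w(q)=\chi(s(q))^{-3},\qquad \Phi(q)=qw(q),\qquad
\delta(q)=\frac{qw'}w=\frac{3a\chi'}\chi .
\]
Differentiation gives
\[
q\delta'=\frac{qa'}a\,\delta+\Bigl(1-\frac{\chi\chi''}{(\chi')^2}\Bigr)\frac{\delta^2}3,
\qquad q\Phi''=w\bigl(\delta(1+\delta)+q\delta'\bigr).
\]
Hence, by the first condition in \eqref{a},
\begin{equation}\label{Phi}
\Phi'=w(1+\delta),\qquad
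\tfrac23w\delta(1+\delta)\le q\Phi''\le\tfrac43w\delta(1+\delta),\qquad
\delta^3\le27a^3w .
\end{equation}
For $q\le Q_*/2$ the same condition gives $s(q)\ge L+\int_q^{2q}a\,d\tau/\tau\ge L+a(q)/2$. Thus $w$ and $\delta$ are bounded near $q=0$, and \eqref{identity} applies. Write $I(t)=\int\rho\Phi(Q)\,dx$.

\textbf{Step 2: What the dissipation controls.}
Evaluate $w$ and $\delta$ at $Q$, and set
\[
X=(1+\delta)\Bigl(\frac{w\rho}Q\Bigr)^{1/2}|\nabla Q|,\qquad f=(wP)^{1/2}.
\]
By \eqref{grad}, \eqref{Phi} and $\Gamma\ge2$,
\begin{equation}\label{X}
\mathcal A\ge wD,\qquad
\mathcal A\ge w(1+\delta)\Bigl(\frac1\Gamma+\frac23\delta\Bigr)\frac{\rho|\nabla Q|^2}Q\ge\frac{X^2}\Gamma .
\end{equation}
Since $\vartheta\le\Gamma Q$, it follows that
\[
|\nabla f|\le\sqrt w\,|\nabla\sqrt P|+\frac12\Bigl(\frac\vartheta Q\Bigr)^{1/2}X
\le\Bigl(\frac{\sqrt\Gamma}2+\frac\Gamma2\Bigr)\mathcal A^{1/2}\le\Gamma\mathcal A^{1/2}.
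\]
In particular $f\in H^1$. The sharp Sobolev inequality $3(\pi/2)^{4/3}\|f\|_{L^6}^2\le\|\nabla f\|_{L^2}^2$ \cite{Talenti} has constant larger than $4$. Therefore
\begin{equation}\label{f}
\|f\|_{L^6}\le\frac\Gamma2\Bigl(\int\mathcal A\,dx\Bigr)^{1/2}.
\end{equation}

\textbf{Step 3: The pressure work.}
From $|v|\le\sqrt{2Q}$ and \eqref{Phi},
\[
|\Phi''Pv\cdot\nabla Q|\le\frac{4\sqrt2}3\,w\delta(1+\delta)\frac{P|\nabla Q|}{\sqrt Q}
\le2X\,(\delta\sqrt\vartheta)\,f .
\]
By \eqref{Phi}, \eqref{theta} and the second condition in \eqref{a},
\[
(\delta\sqrt\vartheta)^3\le27\Gamma^{3/2}a(Q)^3\Pi^{3/2}w\le27\Gamma^{3/2}\rho\Phi(Q).
\]
Thus $\|\delta\sqrt\vartheta\|_{L^3}\le3\sqrt\Gamma\,I^{1/3}$. We apply H\"older's inequality with exponents $2,3,6$ in \eqref{identity} and use \eqref{X} and \eqref{f}. The result is
\[
I'+\bigl(1-3\Gamma^2I^{1/3}\bigr)\int\mathcal A\,dx\le0 .
\]
At $t=0$ we have $s(Q)\ge L$. Hence $I(0)\le L^{-3}E_0$, that is, $3\Gamma^2I(0)^{1/3}\le3/4$. By continuity, $I$ is nonincreasing, and
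\begin{equation}\label{I}
I(t)\le L^{-3}E_0\qquad(0\le t\le S)
\end{equation}
for every $\varepsilon>0$.

\textbf{Step 4: Removal of the regularization.}
Suppose that $s(Q(t,\cdot))<0$ at some point, and hence on a ball. There $\chi\le\varepsilon$, so $w\ge\varepsilon^{-3}$. Since $\rho Q>0$, we get $I(t)\to\infty$ as $\varepsilon\downarrow0$. This contradicts \eqref{I}.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $Q(0,\cdot)\le\Pi(\rho_*)$ and $\int\rho_0Q(0)\,dx\le E_0$.
\begin{itemize}
\item[(i)] If \eqref{osgood} holds, then \eqref{unif} holds on $[0,S]\times\R^3$.
\item[(ii)] If $P=\rho^\gamma$, $\gamma\ge3$, and $\rho\le R$ on $[0,S]\times\R^3$, then $|v|\le C(\gamma,R,\rho_*,E_0)$ there. The constant does not depend on $S$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $\varrho=\Pi^{-1}$ and $a(q)=\varrho(q)^{1/3}q^{-1/6}$. By \eqref{theta}, $0<q\varrho'/\varrho\le3/2$, so $-1/6<qa'/a\le1/3$. Also by \eqref{theta}, $\Pi(z)^{3/2}/z$ is nondecreasing. As $\rho\le\varrho(Q)$, we obtain
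\[
a(Q)^3\Pi(\rho)^{3/2}\le\frac{\varrho(Q)}{Q^{1/2}}\cdot\frac{\rho\,Q^{3/2}}{\varrho(Q)}=\rho Q .
\]
Thus Proposition \ref{propQ} applies with $Q_*=\Pi(\rho_*)$. Under the substitution $q=\Pi(z)$,
\[
\frac{a(q)}q\,dq=z^{-2/3}\Pi(z)^{-7/6}\vartheta(z)\,dz
\ge\Bigl(\frac23\Bigr)^{7/6}\frac{dz}{z^{1/2}P(z)^{1/6}} .
\]
Since $(2/3)^{7/6}>1/2$, we conclude that $\varrho(Q)\le\bar\rho$.

(ii) Now $\Pi(z)^{1/2}/z$ is nondecreasing, so the constant $a=R^{1/3}\Pi(R)^{-1/6}$ satisfies \eqref{a}. Hence $Q\le\Pi(\rho_*)e^{L/a}$.
\end{proof}

\section{An upper bound for the density under spherical symmetry}\label{sec4}

In this section $P=\rho^\gamma$ with $3\le\gamma\le7+4\sqrt2$, and $(\rho,v)$ is a spherically symmetric regular solution on $[0,S]$, $S\le T$. We write
\[
r=|x|,\qquad v=\omega\frac xr,\qquad \ell=\frac2{\gamma-1},\qquad c=\sqrt\gamma\,\rho^{1/\ell}.
\]
The range of $\gamma$ corresponds to $3-2\sqrt2\le\ell\le1$, and therefore
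\begin{equation}\label{sigma}
\sigma:=\ell-\frac{(1-\ell)^2}4\ge0 .
\end{equation}
This is the only use of the upper bound on $\gamma$.

\subsection{Reformulation of the equations}

Define
\[
J(\zeta)=C_\ell\int_{-1}^1e^{\zeta\tau/2}(1-\tau^2)^{(1+\ell)/4}\,d\tau,\qquad
k=\frac{2\zeta J'}J,\qquad k_1=\zeta k',
\]
with $C_\ell$ chosen so that $J(0)=1$. The function $J$ is even and entire. Its logarithm is convex by H\"older's inequality, and $|J'|\le J/2$. Hence, for $\zeta\ge0$,
\begin{equation}\label{k}
0\le\log J\le\zeta/2,\qquad 0\le k\le\zeta,\qquad k_1\ge0 .
\end{equation}
An integration by parts in $\tau$ gives $J''+\frac{5+\ell}{2\zeta}J'=\frac14J$. Since $2k_1+k^2=2k+4\zeta^2J''/J$, this reads
\begin{equation}\label{riccati}
2k_1+k^2+(3+\ell)k=\zeta^2 .
\end{equation}
From now on $\zeta=cr$. Set
\[
\Psi=2h-x\cdot v+2\ell\log J(\zeta),\qquad
\mathcal L=\mathcal P-\frac{k}{r^2}\,x\cdot\nabla .
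\]
Because $J$ is even, $\Psi$ and $k/r^2$ are smooth for $t>0$, also at $x=0$. The drift of $\mathcal L$ is bounded, since $k/r\le c$.

\begin{lemma}\label{lemPsi}
Let $G=x\cdot g$, $y=-x\cdot v$ and $\Lambda=G+y-\frac{1-\ell}2k$. Then
\begin{equation}\label{LPsi}
r^2\mathcal L\Psi=-\Bigl(1+k+\frac{k_1}\ell\Bigr)G^2-\Lambda^2-\sigma k^2-\ell(k+k_1).
\end{equation}
In particular, $\mathcal L\Psi\le0$ on $(0,S]\times\R^3$.
\end{lemma}

\begin{proof}
By continuity, it is enough to consider $r>0$. From \eqref{calP},
\[
\mathcal P(x\cdot v)=-c^2x\cdot g+v\cdot(v-2g)-2\Div v .
\]
Thus $\Div v$ cancels in $\mathcal P(2h-x\cdot v)$. As $v$ and $g$ are parallel to $x$, we find
\begin{equation}\label{part1}
r^2\mathcal P(2h-x\cdot v)=-2G^2+\zeta^2G-y^2-2Gy .
\end{equation}
Let $\xi=h+\ell\log r$, so that $\zeta=\sqrt\gamma\,e^{\xi/\ell}$. As a function of $\xi$, $2\ell\log J$ has first derivative $k$ and second derivative $k_1/\ell$. Using $r^2\Div v=-(ry_r+y)$ and $\Delta\log r=r^{-2}$, we have
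\[
r\xi_r=G+\ell,\qquad r^2\mathcal P\xi=ry_r+y-G^2-\ell(1+y+2G).
\]
Therefore
\begin{equation}\label{part2}
r^2\mathcal P(2\ell\log J)=k\bigl(ry_r+y-G^2-\ell(1+y+2G)\bigr)-\frac{k_1}\ell(G+\ell)^2 .
\end{equation}
Finally, $r\Psi_r=2G+ry_r+k(G+\ell)$. Subtracting $kr\Psi_r$ from the sum of \eqref{part1} and \eqref{part2} eliminates $y_r$ and leaves
\begin{align*}
r^2\mathcal L\Psi={}&-\Bigl(2+k+\frac{k_1}\ell\Bigr)G^2
+\bigl(\zeta^2-2k_1-k^2-2(1+\ell)k-2y\bigr)G\\
&-y^2+(1-\ell)ky-\ell k^2-\ell(k+k_1).
\end{align*}
By \eqref{riccati}, the coefficient of $G$ equals $(1-\ell)k-2y$. Hence
\[
r^2\mathcal L\Psi=-\Bigl(1+k+\frac{k_1}\ell\Bigr)G^2-(G+y)^2+(1-\ell)k(G+y)-\ell k^2-\ell(k+k_1).
\]
Completing the square in $G+y$ gives \eqref{LPsi}. The sign follows from \eqref{sigma} and \eqref{k}.
\end{proof}

\subsection{Bounding the density from above via the comparison lemma}

\begin{proposition}\label{propR}
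Suppose that $\rho_0\le R_0$, that $|v_0|+\ell c_0\le A$ with $A\ge1$, and that the initial energy is at most $E_0$. Then
\[
\rho\le C(\gamma,R_0,A,E_0,T)\qquad\text{on }[0,S]\times\R^3 .
\]
If in addition $\rho_0\le R_0e^{-A|x|}$, the bound does not depend on $T$.
\end{proposition}

\begin{proof}
All constants below depend only on $\gamma,R_0,A,E_0,T$.

\textbf{Step 1: Away from the origin.}
Let $p=2\gamma/(\gamma+1)>1$. The energy inequality gives
$\|m\|_{L^p}\le\|\rho\|_{L^\gamma}^{1/2}\|\sqrt\rho\,v\|_{L^2}\le C$.
A ball of radius $d$ meets any sphere in a set of area at most $Cd^2$. Hence the integral of $K_t$ over any sphere is at most $Ct^{-1/2}$. If $F\ge0$ is radial, then $K_t*F(x)$ equals its mean over the sphere of radius $r$ about the origin, and so
\[
K_t*F(x)\le Cr^{-2}t^{-1/2}\|F\|_{L^1}.
\]
We take $F=|m|^p$ and use $|\nabla K_t|\le Ct^{-1/2}K_{2t}$ and Jensen's inequality in the first component of \eqref{duhamel}. This yields
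\begin{equation}\label{outer}
\rho(t,x)\le R_0+Cr^{-2/p}\int_0^T\tau^{-\frac12-\frac1{2p}}\,d\tau\le R_0+Cr^{-2/p}.
\end{equation}

\textbf{Step 2: The region $\omega\le0$.}
Write $\langle x\rangle=(1+r^2)^{1/2}$. By \eqref{k},
\begin{equation}\label{Psi0}
\Psi(0,x)\le2\log\rho_0(x)+Ar,\qquad\text{and}\qquad 2h\le\Psi\quad\text{where }\omega\le0 .
\end{equation}
We have $\Delta\langle x\rangle\le3$ and $y+2G+k=\Lambda+G+\frac{3-\ell}2k$. Young's inequality then gives
\[
-A\mathcal L\langle x\rangle=A\Delta\langle x\rangle+A\frac{y+2G+k}{\langle x\rangle}
\le3A+\frac{A^2}2+\frac{\Lambda^2+G^2}{r^2}+\frac{2Ak}{\langle x\rangle}.
\]
Together with \eqref{LPsi}, this shows that
\[
\mathcal L\bigl(\Psi-A\langle x\rangle\bigr)\le3A+\frac{A^2}2+k\Bigl(\frac{2A}{\langle x\rangle}-\frac\ell{r^2}\Bigr).
\]
Let $r_0=(\ell/(2A))^{1/2}\le1$. The last term is nonpositive for $r\le r_0$. For $r\ge r_0$ it is at most $2Ac$, which is bounded by \eqref{outer}. So the right-hand side is at most a constant $B$. Lemma \ref{lemC} and \eqref{Psi0} give
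\[
\Psi\le2\log R_0+A\langle x\rangle+Bt .
\]
We use this for $r\le r_0$ and \eqref{outer} for $r\ge r_0$. We obtain a constant $R_1$ such that
\begin{equation}\label{inflow}
\rho\le R_1\qquad\text{wherever }\omega\le0 .
\end{equation}
If $\rho_0\le R_0e^{-A|x|}$, then $\Psi(0)\le2\log R_0$. Lemmas \ref{lemPsi} and \ref{lemC} then give $\Psi\le2\log R_0$ directly, and \eqref{inflow} holds with $R_1=R_0$.

\textbf{Step 3: The region $\omega>0$.}
The function $W=\ell c+\omega$ is continuous, with $\omega=0$ at the origin. For $r>0$, \eqref{calP} gives
\[
\mathcal P\omega=-c^2h_r-\frac{2\omega}{r^2},\qquad
\mathcal P(\ell c)=-c\Bigl(\omega_r+\frac{2\omega}r\Bigr)-\Bigl(1+\frac1\ell\Bigr)c|g|^2 .
\]
Since $W_r=ch_r+\omega_r$, it follows that
\begin{equation}\label{W}
(\mathcal P+c\,\partial_r)W=-\frac{2\omega}r\Bigl(c+\frac1r\Bigr)-\Bigl(1+\frac1\ell\Bigr)c|g|^2 .
\end{equation}
Let $W_*=\max\{A,\ell\sqrt\gamma R_1^{1/\ell}\}$. On the set $\{W>W_*\}$, \eqref{inflow} forces $\omega>0$. There $r>0$, and the right-hand side of \eqref{W} is negative. Lemma \ref{lemC} gives $W\le W_*$ everywhere. Thus $\ell c\le W_*$ where $\omega>0$, and by \eqref{inflow} the same holds where $\omega\le0$.
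\end{proof}

\section{Proof of the main theorems}\label{sec5}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
\textbf{Step 1: Approximation of the data.}
Let $\eta=Ce^{-\langle x\rangle}$ have integral one, and put $\eta_n=n^3\eta(n\,\cdot)$. For admissible $U_0$ set $U_0^n=\eta_n*U_0$. Since $|\nabla^j\eta_n|\le C_{j,n}\eta_n$ and $|m_0|\le C\rho_0$, we have $\rho_0^n>0$ and $|\nabla^jU_0^n|\le C_{j,n}\rho_0^n$. Thus $U_0^n$ is regular. Moreover $U_0^n\to U_0$ in $L^1$, spherical symmetry is preserved, and
\[
\|\rho_0^n\|_{L^\infty}\le\|\rho_0\|_{L^\infty},\qquad
\|v_0^n\|_{L^\infty}\le\|v_0\|_{L^\infty}.
\]
The energy of $U_0^n$ is at most $E_0$, because $|m|^2/(2\rho)+\rho\Pi(\rho)$ is convex. Let $U^n$ be the maximal regular solution with datum $U_0^n$.

\textbf{Step 2: Passage to the limit.}
Suppose that, for every $T$, the functions $\rho^n$ and $v^n$ are bounded uniformly in large $n$ on the part of $[0,T]$ where they exist. By Lemma \ref{lemL}, these $U^n$ are global. They satisfy \eqref{duhamel}, by uniqueness of bounded solutions of the heat equation. By Lemma \ref{lemS} they converge in $L^\infty(0,T;L^1)$ to a bounded solution $U$ with the same pointwise bounds. The same lemma shows that $U$ is unique.

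The lower bound in Lemma \ref{lemA} passes to the limit. Hence $\rho$ is locally bounded away from zero for $t>0$. Since $\mathbb F(U)$ is bounded, \eqref{duhamel} shows that $U$ is locally H\"older continuous for $t>0$. The flux is smooth on $\{\rho>0\}$, so repeated use of the interior Schauder estimates shows that $U$ is smooth for $t>0$.

Under \eqref{osgood}, the required uniform bounds and \eqref{unif} are given by Corollary \ref{cor}(i). This proves Theorem \ref{thm2}. For symmetric data the bounds are given by Proposition \ref{propR} and Corollary \ref{cor}(ii). This proves Theorem \ref{thm3}(i).

\textbf{Step 3: Nonsymmetric perturbations.}
Let $U_0$ be symmetric and supported in $\{|x|\le d\}$, and put $A=1+\|v_0\|_{L^\infty}+\ell\|c_0\|_{L^\infty}$. For $|x|\ge2d+2$ we have $\rho_0^n(x)\le Cn^3e^{-n}e^{-n|x|/2}$. Hence $\rho_0^n\le R_0e^{-A|x|}$ for $n\ge2A$, with $R_0$ independent of $n$. By the last assertion of Proposition \ref{propR} and Corollary \ref{cor}(ii), the solution $U$ stays in one set $\mathcal K_{R,V}$ for all time.

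Let $\widetilde U$ be the regular solution with datum $\eta_n*\widetilde U_0$, where $n$ is so large that this datum is within $\varepsilon_0$ of $U_0$ in $L^1$. Its second moment is at most $CM$. Put $R'=R+M+2$, and consider any interval $[0,S]$ on which $\tilde\rho\le R'$. By Corollary \ref{cor}(ii), $|\tilde v|\le V'$ there. The constant $V'$ and the constants below are independent of $S$, $n$ and $\varepsilon_0$. We claim that $\tilde\rho\le R'-1$ on $[0,S]$ if $\varepsilon_0$ is small.

For large times we use the classical virial argument. Testing \eqref{cons} with $|x|^2/2$ and $x$ is legitimate, because $\tilde\rho/\tilde\rho(0)$ and $\tilde v$ are bounded on $[0,S]$. It gives
\[
\frac d{dt}\int\frac{|x|^2}2\tilde\rho=\int(x\cdot\tilde m+3\tilde\rho),\qquad
\frac d{dt}\int x\cdot\tilde m=\int(\tilde\rho|\tilde v|^2+3\tilde\rho^\gamma).
\]
Let $H(t)=\int\bigl(\frac12\tilde\rho|t\tilde v-x|^2+t^2\tilde\rho^\gamma/(\gamma-1)\bigr)dx$. As the energy is nonincreasing,
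\[
H'\le t\Bigl(\frac2{\gamma-1}-3\Bigr)\int\tilde\rho^\gamma+3\int\tilde\rho\le3M .
\]
Hence $\int\tilde\rho^\gamma\le C/t$ for $t\ge1$. Lemma \ref{lemA} on $[t-1,t]$ now gives
\[
\|\tilde\rho(t)\|_{L^\infty}\le C\|\tilde\rho(t-1)\|_{L^\gamma}\le Ct^{-1/\gamma},\qquad 2\le t\le S .
\]
So there is $T_0$, independent of $S,n,\varepsilon_0$, such that $\tilde\rho\le1$ for $T_0\le t\le S$.

For $t\le\min\{S,T_0\}$, Lemma \ref{lemS} and interpolation give $\|\tilde m-m\|_{L^4}\le C\varepsilon_0^{1/4}$. Since $\|\nabla K_t\|_{L^{4/3}}\le Ct^{-7/8}$, formula \eqref{duhamel} yields
\[
\tilde\rho(t)\le\rho(t)+K_t*\tilde\rho(0)+C\varepsilon_0^{1/4}\le R+M+C\varepsilon_0^{1/4}.
\]
Choosing $C\varepsilon_0^{1/4}\le1$ proves the claim.

The map $t\mapsto\|\tilde\rho(t)\|_{L^\infty}$ is continuous. Hence $\tilde\rho\le R'$ and $|\tilde v|\le V'$ on the whole interval of existence, and Step 2 proves Theorem \ref{thm3}(ii).
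\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lemGHL} we may assume $\gamma\ge8/3$. Then \eqref{P} holds with $\Gamma=\gamma$, and data satisfying \eqref{data} are admissible. The integral in \eqref{osgood} is infinite for $\gamma\le3$ and equals $\frac6{\gamma-3}\rho_*^{-(\gamma-3)/6}$ for $\gamma>3$. Thus \eqref{osgood} is exactly condition (a). In each of the cases (a) and (b), Theorem \ref{thm2} or Theorem \ref{thm3}(i) provides a global bounded solution.

By \eqref{class}, the strong solution of Lemma \ref{lemGHL} is a bounded solution on every $[0,T]$ with $T<T_*$. By Lemma \ref{lemS} the two solutions coincide. If $T_*$ were finite, $\rho+|v|$ would therefore be bounded on $[0,T_*)\times\R^3$, contrary to Lemma \ref{lemGHL}. Hence $T_*=\infty$.
\end{proof}

The last argument also shows that the solutions in Theorem \ref{thm3}(ii) satisfy \eqref{class} whenever their data satisfy \eqref{data}.

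\section{Appendix: proof of Lemma \ref{lemL}}\label{app}

\textbf{Step 1: Local existence.}
Let $z=h-h_0$, so that $g=g_0+\nabla z$. System \eqref{calP} becomes
\[
\begin{cases}
z_t-\Delta z=\Div g_0+|g|^2-v\cdot g-\Div v,\\
v_t-\Delta v=-(v-2g)\cdot\nabla v-P'(e^{h_0+z})g,
\end{cases}
\qquad (z,v)(0)=(0,v_0).
\]
The function $h_0$ is Lipschitz and bounded above. By \eqref{P}, the map $h\mapsto P'(e^h)$ is bounded and Lipschitz on each half-line $(-\infty,b]$. Hence the right-hand side maps $BUC^1$ to $BUC$ and is Lipschitz on bounded sets.

The heat semigroup is strongly continuous on $BUC^1$ and maps $BUC$ to $BUC^1$ with norm at most $C(1+t^{-1/2})$. The contraction principle gives a unique maximal mild solution $(z,v)\in C([0,T_*);BUC^1)$, whose norm is unbounded if $T_*<\infty$. Interior parabolic regularity makes it smooth for $t>0$. Uniqueness and invariance under $O(3)$ show that spherical symmetry is preserved.

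\medskip\noindent
\textbf{Step 2: Continuation.}
Suppose that $T_*<\infty$ and that $\rho$ and $v$ are bounded on $[0,T_*)\times\R^3$. With $L_0=\|g_0\|_{L^\infty}$ we have
\[
e^{-L_0|x'|}\le\frac{\rho_0(x-x')}{\rho_0(x)}\le e^{L_0|x'|}.
\]
Lemma \ref{lemA} therefore gives $C^{-1}\rho_0\le\rho\le C\rho_0$, so $z$ is bounded on $[0,T_*)\times\R^3$.

The quantity $Y(t)=\|\nabla U(t)/\rho_0\|_{L^\infty}$ is locally bounded on $[0,T_*)$. We have $|\nabla\mathbb F(U)|\le C|\nabla U|$, and $\int|\nabla^jK_t|e^{L_0|x|}dx\le Ct^{-j/2}$ for $j=0,1$ and $t\le T_*$. Differentiating \eqref{duhamel}, we obtain
\[
Y(t)\le CY(0)+C\int_0^t(t-\tau)^{-1/2}Y(\tau)\,d\tau .
\]
Thus $Y$ is bounded on $[0,T_*)$. So are $g=\nabla\rho/\rho$ and $\nabla v=(\nabla m-v\otimes\nabla\rho)/\rho$. Hence $(z,v)$ is bounded in $BUC^1$, which contradicts Step 1. \qed

\end{document}
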